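\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,geometry,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem~1}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\surf}{\mathbf{S}}
\newcommand{\Tri}{\triangle}
\newcommand{\surfo}{\mathbf{S}_\triangle}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\tG}{\widetilde{\mathbf{G}}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Dfd}{\mathcal{D}_{fd}}
\newcommand{\Kb}{\mathrm{K}^b}
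\newcommand{\eps}{\epsilon}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\MCG}{MCG}
\newenvironment{numbers}
  {\begin{enumerate}[label=\textup{\arabic*}$^\circ$.]}{\end{enumerate}}

\title[Twist groups via the universal cover]
{Twist groups of decorated marked surfaces:\\ a short proof via the universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Qiu's theorem that the spherical twist group of the
3-Calabi-Yau category of a triangulated unpunctured surface is isomorphic to the
braid twist group of the decorated surface. The cusps of the universal cover are
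linearly ordered. Hence they define a category of type $A$, on which mapping
classes act by relabelling. The lifted dual graph gives a tilting subcategory, and
this reduces the comparison of the two kinds of twist to a check on three arrows.
The proof treats all surfaces and all triangulations at once, and it applies to
auto-equivalences up to natural isomorphism.

\vskip .3cm
\noindent{\it Key words:} spherical twists, braid twists, Calabi-Yau categories,
Brauer graph algebras, universal cover
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%=========================================================
\section{Introduction}

\subsection{Twist groups from surfaces}
Khovanov-Seidel \cite{KS} and Seidel-Thomas \cite{ST} proved that the twists along
an $A_n$-chain of spherical objects generate the classical braid group. In
Calabi-Yau dimension three, such a chain comes from a triangulated polygon. Any
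triangulation $\TT$ of a marked surface $\surf$ has a Ginzburg dg algebra
$\Gamma_\TT$, whose simple modules are spherical objects of $\Dfd(\Gamma_\TT)$.
The group $\ST(\Gamma_\TT)$ generated by their twists enters Bridgeland-Smith's
description \cite{BS} of the space of stability conditions. Qiu \cite{Q} determined
this group. He placed a point in every triangle to get the decorated surface
$\surfo$, and compared $\ST(\Gamma_\TT)$ with the group $\BT(\TT)$ generated by the
braid twists along the dual arcs $s_1,\dots,s_n$.

\begin{thm}[Qiu]
For every unpunctured marked surface $\surf$ and every triangulation $\TT$ of
$\surfo$, the assignment $B_{s_i}\mapsto\phi_{S_i}$ extends to an isomorphism
\[
  \iota\colon\BT(\TT)\longrightarrow\ST(\Gamma_\TT).
\]
\end{thm}

In \cite{Q}, two auto-equivalences are identified when they agree on reachable
spherical objects. The removal of this identification is left there to a sequel
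(cf. Buan-Qiu-Zhou \cite{BQZ}). We prove Theorem~1 both with and without it.

\subsection{String models}
The proof in \cite{Q} attaches a string complex to every closed arc. It computes
morphisms between these complexes by a double induction, which rests on the string
calculus of Qiu-Zhou \cite[Appendix~A]{QZ}. It also needs the centre of the braid
twist group, the shifts contained in $\ST(\Gamma_\TT)$, and the theorem of
\cite{KS,ST} for polygons. Quivers with double arrows are reached by mutation, and
two surfaces are treated separately. Ikeda-Qiu-Zhou \cite{IQZ} extended the string
model and the theorem to Calabi-Yau-$\mathbb X$ categories. Other geometric models
are due to Christ \cite{Ch}, by perverse schobers, and to Opper-Zvonareva
\cite{OZ}, by $A_\infty$-categories of arcs.

\subsection{Type $A$ on the universal cover}
We work with the Koszul dual $E$ of $\Gamma_\TT$, enlarged by one vertex for each
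boundary segment. The proof has three steps.
\begin{itemize}
\item The vertices of the lifted dual graph form a linearly ordered set $C$. A chord
  with ends $x<y$ is the two-term complex $x\to y$ over $C$. Mapping classes
  preserve the order, so they act on these complexes, and no relation has to be
  verified.
\item The edges of the lifted dual graph form a tilting subcategory $\cA$, whose
  quiver is a tree covering the quiver of $E$. This gives a functor $F$ from chords
  to complexes over $E$.
\item The functor $F$ turns braid twists into spherical twists
  (Proposition~\ref{pp:key}). It is enough to see this on the arrows of $\cA$, up
  to scalars, and only three kinds of arrow need a calculation.
\end{itemize}
Theorem~1 is deduced in \S~\ref{sec:main}. We use no string calculus, intersection
numbers, flips or centres, and the polygon case is reproved along with the others.
The inputs are the general results stated as Facts~\ref{f:alex}--\ref{f:tilt} and
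\ref{f:order}. None of them relates mapping classes to functors.

Several ingredients come from earlier work. The dictionary between chords and
objects of type $A$ is that of Araya \cite{Ar} (cf. also \cite{DK}), and the order
on $C$ is the Nielsen-Thurston order (see \cite{SW}). Passing to type $A$ on a
cover is a method of Haiden-Katzarkov-Kontsevich \cite{HKK}. The functor $F$ is a
relative of the Lagrangian immersion of \cite{IQZ} and of the trivial extensions of
\cite{OZ}. Extra vertices for the boundary appear in \cite{KS} and \cite{Ch}.
Lemma~\ref{lem:unique} is the uniqueness of convolutions, as used by Rickard
\cite{Ri} and Orlov \cite{Or}. In \S~\ref{sec:main} we look at extreme degrees, in
the spirit of Brav-Thomas \cite{BT}, and at bimodules modulo projectives, as do
Rouquier-Zimmermann \cite{RZ}. What we add is the way they are combined.

%=========================================================
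\section{Preliminaries}

Fix a field $\kk$. Modules are right modules, and paths are composed from right to
left.

\subsection{The surface and its dual graph}
Let $\surf$ be a compact connected oriented surface with non-empty boundary. It has
finitely many marked points, all on the boundary and at least one on each boundary
component. The decorated surface $\surfo$ carries in addition a finite set $\Tri$
of interior points. A triangulation $\TT$ of $\surfo$ consists of $n\ge1$ arcs
between marked points that cut $\surf$ into triangles, each containing exactly one
point of $\Tri$. As there are no punctures, no triangle is self-folded.

Join each point of $\Tri$ to the midpoints of the three sides of its triangle. This
gives a connected graph $\GG$ without loops, called the full dual in \cite{Q}. Its
edges are the \emph{closed arcs} $s_1,\dots,s_n$, which cross the arcs of $\TT$,
and the \emph{legs}, which end on $\partial\surf$. It cuts $\surf$ into discs, one
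for each marked point.

The group $\MCG(\surfo)$ consists of the isotopy classes of homeomorphisms that fix
$\partial\surf$ pointwise and $\Tri$ setwise. The \emph{braid twist} $B_s$ is the
anticlockwise half twist along the closed arc $s$, and
$\BT(\TT)=\langle B_{s_1},\dots,B_{s_n}\rangle$. Since $\GG$ cuts $\surf$ into
discs, the Alexander method \cite[\S~2.3]{FM} gives the following.

\begin{fact}\label{f:alex}
A mapping class is trivial if it preserves every oriented edge of $\GG$, up to
homotopy in $\surf-\Tri$ relative to the endpoints.
\end{fact}

\subsection{The Koszul dual}
Let $Q$ be the quiver whose vertices are the edges of $\GG$, with a clockwise
3-cycle of arrows around each point of $\Tri$. Let $E$ be the quotient of $\kk Q$
by the following relations:
\begin{itemize}
\item a path vanishes if it has length at least $4$, or if it uses arrows at two
  different points of $\Tri$;
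\item the two 3-cycles starting at a closed arc are equal.
\end{itemize}
This is a Brauer graph algebra, and we grade it by path length. A basis consists of
the idempotents $1_e$, the 3-cycles $\omega_e$ and, for edges $e\ne f$, one path
$e\to f$ of length $1$ or $2$ for each common endpoint of $e$ and $f$. The algebra
is symmetric, with trace form $\omega_e\mapsto1$. Put $P_e=1_eE$. Let $\per E$ be
the perfect derived category of $E$, viewed as a dg algebra with zero differential.

Let $Q_\TT$ be the full subquiver of $Q$ on the closed arcs, and let $W_\TT$ be the
sum of those of the above 3-cycles that lie in $Q_\TT$. The Ginzburg dg algebra
$\Gamma_\TT$ is the completed path algebra on the arrows $a$ of $Q_\TT$, their
opposites $a^*$ and loops $t_i$, of degrees $0,-1,-2$, with $da^*=\partial_aW_\TT$
and $d\sum t_i=\sum[a,a^*]$. Denote its simple modules by $S_1,\dots,S_n$. As in
\cite{Q}, an arrow $i\to j$ gives a morphism $S_i\to S_j[1]$.

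The $A_\infty$-structure on the Ext algebra of the simples is dual to $d$
(\cite[Lemma~2.15 and Appendix]{KY}). Since $d$ is quadratic, there are no higher
products. The Ext algebra is $\bigoplus_{i,j}1_{s_i}E1_{s_j}$, where $t_i$
corresponds to $\omega_{s_i}$ and $a^*$ to the path completing $a$ to a 3-cycle.
So Koszul duality takes the following form, which is also the starting point of
\cite{Q}.

\begin{fact}\label{f:koszul}
There is an equivalence, induced by a dg functor, from $\Dfd(\Gamma_\TT)$ to the
thick subcategory of $\per E$ generated by the $P_{s_i}$. It sends $S_i$ to
$P_{s_i}$.
\end{fact}

We identify $S_i$ with $P_{s_i}$. The spherical twist
\[
  \phi_{S_i}(X)=\Cone\big(\Hom^\bullet(S_i,X)\otimes S_i\to X\big)
\]
is then defined on all of $\per E$. The restrictions of these functors generate the
subgroup $\ST(\Gamma_\TT)$ of $\Aut\Dfd(\Gamma_\TT)$. The set of reachable
spherical objects is $\Sph(\Gamma_\TT)=\ST(\Gamma_\TT)\cdot\{S_1,\dots,S_n\}$.

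\subsection{Complexes of graded modules}\label{sec:cx}
Let $\cK$ be the bounded homotopy category of finitely generated graded projective
$E$-modules. Besides the shift $[1]$ it has a grading shift $\sh1$, for which a
path $e\to f$ of length $d$ is a morphism $P_e\to P_f\sh d$. Adding the two degrees
gives an exact functor
\[
  \Tot\colon\cK\to\per E,\qquad P_e\sh d[j]\mapsto P_e[d+j].
\]
A complex is \emph{minimal} if its differential involves only paths of positive
length. Cancelling pairs of isomorphic summands makes any complex minimal. For a
minimal complex $X$, the differential of $\Tot X\otimes_EE/E_{>0}$ vanishes. Hence
the list of summands $P_e[m]$ of the graded module $\Tot X$ depends only on the
isomorphism class of $\Tot X$ in $\per E$.

For a closed arc $s$, let $U_s=E1_s\otimes_\kk1_sE$. Consider the complex of graded
bimodules $M_s=(U_s\to E)$ given by multiplication, with $E$ in degree $0$, and the
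functor $\Phi_s=-\otimes_EM_s$ on $\cK$. The twist $\phi_{P_s}$ is the tensor
product with the dg bimodule $\Tot M_s$, so that
\begin{equation}\label{eq:tot}
  \Tot\circ\,\Phi_s\cong\phi_{P_s}\circ\Tot.
\end{equation}
As $E$ is symmetric and $1_sE1_s=\kk[\omega_s]/(\omega_s^2)$, the usual
invertibility of twists applies (\cite[\S~4]{RZ}, cf. \cite[\S~2]{KS}).

\begin{fact}\label{f:inv}
Up to homotopy, $M_s$ is invertible under $\otimes_E$. Its inverse is the dual
complex $(E\to U_s\sh3)$, with $E$ in degree $0$.
\end{fact}

\subsection{Tilting subcategories}
We use the basic theorem of tilting theory in the following form (\cite{KV},
cf. \cite[\S~9]{Ke}).

\begin{fact}\label{f:tilt}
Let $\cC$ be an additive category. Let $\cA\subset\Kb(\cC)$ be a full additive
subcategory such that $\Hom(A,A'[j])=0$ for all $A,A'\in\cA$ and $j\ne0$. Then the
inclusion extends to a fully faithful exact functor $\Kb(\cA)\to\Kb(\cC)$.
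\end{fact}

\begin{lemma}\label{lem:unique}
Let $\cA$ be an additive category and let $G,H\colon\Kb(\cA)\to\cK$ be exact
functors. Suppose that there is a natural isomorphism
$\theta\colon G|_\cA\to H|_\cA$, and that $\Hom(GA,HA'[j])=0$ for all $A,A'\in\cA$
and $j<0$. Then $GY\cong HY$ for every $Y\in\Kb(\cA)$.
\end{lemma}

\begin{proof}
We may assume that $Y=(Y^0\to\dots\to Y^r)$. Let $p_Y\colon Y\to Y^0$ be the
projection. By induction on $r$, we find an isomorphism $\theta_Y\colon GY\to HY$
with $H(p_Y)\theta_Y=\theta_{Y^0}G(p_Y)$. The case $r=0$ is given.

Let $Z=(Y^1\to\dots\to Y^r)$, placed so that $Y^1$ is in degree $0$. There is a
triangle
\[
  Y\xrightarrow{\;p_Y\;}Y^0\xrightarrow{\;d\;}Z\longrightarrow Y[1].
\]
By the naturality of $\theta$ for $Y^0\to Y^1$, the morphism
$H(d)\theta_{Y^0}-\theta_ZG(d)$ is killed by $H(p_Z)$. So it factors through
$H(Z^{\ge1})$, which is an iterated extension of objects $HA'[j]$ with $j<0$.
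Therefore it is zero. Completing $(\theta_{Y^0},\theta_Z)$ to an isomorphism of
triangles gives $\theta_Y$.
\end{proof}

%=========================================================
\section{From chords to perfect objects}\label{sec:chords}

\subsection{The universal cover}
Since $|\Tri|\ge2$, the surface $\surf-\Tri$ has a hyperbolic metric with geodesic
boundary and with cusps at $\Tri$. Its universal cover, together with its points at
infinity, is a closed disc. Let $C$ be the subset of the boundary circle that
consists of the cusps and the lifts of the outer ends of the legs. Fix one of the
latter points, call it $o$, and order $C$ clockwise starting from $o$. We recall
Nielsen's action on the circle (see \cite[\S~1]{SW}).

\begin{fact}\label{f:order}
Let $b\in\MCG(\surfo)$. Any representative of $b$ has a unique lift fixing $o$.
This lift induces an order preserving permutation of $C$, which depends only on
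$b$. In this way $\MCG(\surfo)$ acts on the ordered set $C$.
\end{fact}

The lifts of the edges of $\GG$ are non-crossing chords of the disc. They form a
graph $\tG$ with vertex set $C$, and \emph{$\tG$ is a tree}. Indeed, the lifts of
the arcs of $\TT$ cut the cover into copies of the universal cover of a
once-punctured triangle, one for each cusp. Each of these lifts separates, and
$\tG$ is the dual graph with the lifted legs attached as leaves. The edges at a
cusp, in clockwise order, form a doubly infinite sequence. It repeats periodically
the three edges at the corresponding point of $\Tri$.

Let $\tQ$ be the quiver whose vertices are the edges of $\tG$, with an arrow
$\eps\to\zeta$ whenever $\zeta$ immediately follows $\eps$ at a cusp. It covers
$Q$. The arrows at each cusp form a line and $\tG$ is a tree, so $\tQ$ is a tree
too. Let $\cA$ be the additive hull of the path category of $\tQ$ over $\kk$,
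modulo the paths that use arrows at two different cusps.

\subsection{The category of type $A$}
Let $\cC$ be the additive hull of the linearization of the ordered set $C$. Thus
$\Hom(x,y)$ is $\kk$ for $x\le y$ and zero otherwise, and composition is
multiplication. To the chord with ends $x<y$ we attach the complex
\[
  L_{xy}=L_{yx}=(x\xrightarrow{\;1\;}y)\in\Kb(\cC),
\]
in degrees $-1$ and $0$. It is minimal, so any shift of it determines the set
$\{x,y\}$. By Fact~\ref{f:order}, the group $\MCG(\surfo)$ acts on $\cC$, and hence
on $\Kb(\cC)$, with $b(L_{xy})=L_{b(x)b(y)}$.

\begin{lemma}[cf. {\cite[Lemmas~3.2 and 5.2]{Ar}}]\label{lem:chords}
We have $\Hom^\bullet(L_{xy},L_{xy})=\kk$, and there are no morphisms of any degree
between the complexes of two disjoint chords. If $uy$ precedes $uz$ in the
clockwise order at $u$, then
\[
  \Hom^\bullet(L_{uz},L_{uy})=0,\qquad\dim\Hom^\bullet(L_{uy},L_{uz})=1.
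\]
The latter space is spanned by a map that is the identity on the term $u$. The cone
of this map is a shift of $L_{yz}$.
\end{lemma}

\begin{proof}
Let $x<y$ and $x'<y'$. A non-zero chain map $L_{xy}\to L_{x'y'}$ exists exactly
when $x\le x'$ and $y\le y'$. It is unique up to a scalar, and it is null-homotopic
exactly when $y\le x'$. A non-zero map of degree one is a morphism $x\to y'$, and
it is null-homotopic exactly when $x\le x'$ or $y\le y'$. There are no chain maps
of other degrees. Thus
\[
  \Hom^\bullet(L_{xy},L_{x'y'})=
  \begin{cases}
    \kk,     & x\le x'<y\le y',\\
    \kk[-1], & x'<x\le y'<y,\\
    0,       & \text{otherwise}.
  \end{cases}
\]
The chord $uy$ precedes $uz$ when $u<y<z$, $y<z<u$ or $z<u<y$. This gives the
claims on morphisms. Cancelling the two copies of $u$ in the cone leaves a shift of
$L_{yz}$.
\end{proof}

\begin{proposition}\label{pp:tilt}
There is an exact equivalence from $\Kb(\cA)$ to the triangulated subcategory of
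$\Kb(\cC)$ generated by all the $L_{xy}$. It sends each edge $xy$ of $\tG$ to a
shift of $L_{xy}$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:chords} gives a morphism for each arrow of $\tQ$. As $\tQ$ is a
tree, we can shift the complexes of the edges so that all these morphisms have
degree zero. A composite of arrows at one cusp $u$ is the identity on the term $u$,
so it is non-zero. Two edges with no common vertex are disjoint chords. Hence, by
Lemma~\ref{lem:chords}, the shifted complexes span a copy of $\cA$, with no
morphisms of non-zero degree. Now Fact~\ref{f:tilt} gives a fully faithful functor.
Its essential image contains every $L_{xy}$, by the statement on cones and
induction on the distance from $x$ to $y$ in $\tG$.
\end{proof}

We identify $\Kb(\cA)$ with this subcategory. In particular,
\emph{$\MCG(\surfo)$ acts on $\Kb(\cA)$}.

\subsection{Pushing down}
As $\tQ$ is a tree, there is a function $h\colon\tQ_0\to\ZZ$ that increases by one
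along each arrow. For an edge $\eps$ of $\tG$ over the edge $e$ of $\GG$, put
$F(\eps)=P_e\sh{h(\eps)}$, and send each arrow of $\tQ$ to its image in $Q$. The
relations of $\cA$ hold in $E$. Applying $F$ termwise gives an exact functor
\[
  F\colon\Kb(\cA)\longrightarrow\cK,
\]
which takes minimal complexes to minimal complexes.

\begin{lemma}\label{lem:detect}
Let $b\in\MCG(\surfo)$, let $e,f$ be edges of $\GG$ and let $\eps$ be a lift of
$e$. If $\Tot F(b(\eps))$ is a shift of $P_f$, then $b(e)$ and $f$ are homotopic as
unoriented arcs.
\end{lemma}

\begin{proof}
Represent $b(\eps)$ by a minimal complex $Y$ over $\cA$. Then $FY$ is minimal, so
it has a single summand by \S~\ref{sec:cx}. Hence $Y$ is a shift of an edge over
$f$. Thus a lift of $b(e)$ and a lift of $f$ have the same pair of endpoints.
\end{proof}

The next proposition is the heart of the argument. Its proof is in
\S~\ref{sec:proof}.

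\begin{proposition}\label{pp:key}
Let $s$ be one of $s_1,\dots,s_n$. Then $F(B_s(Y))\cong\Phi_s(FY)$ for every
$Y\in\Kb(\cA)$.
\end{proposition}

%=========================================================
\section{Comparing the twist groups}\label{sec:main}

\subsection{Words in the twists}
Fix a word in $n$ letters and their inverses. Evaluate it on the $B_{s_i}$, the
$\phi_{S_i}$, the $\Phi_{s_i}$ and the $M_{s_i}$. We get a mapping class $b$, an
auto-equivalence $\phi$ of $\per E$, an auto-equivalence $\Phi$ of $\cK$ and a
complex of bimodules $M$, with $\Phi=-\otimes_EM$. Replacing $Y$ by $B_s^{-1}(Y)$
shows that Proposition~\ref{pp:key} also holds for the inverse twists. With
\eqref{eq:tot}, this gives
\begin{equation}\label{eq:word}
  F(b(Y))\cong\Phi(FY),\qquad\Tot F(b(Y))\cong\phi(\Tot FY)
\end{equation}
for all $Y\in\Kb(\cA)$. By Fact~\ref{f:inv}, the complex $M$ has the following
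shape.
\begin{itemize}
\item[$(*)$] There is one summand $E$, in degree $0$. All other summands of the
  terms of $M$ are projective bimodules of the form
  $E1_{s_i}\otimes_\kk1_{s_j}E\sh d$.
\end{itemize}

\begin{lemma}\label{lem:legs}
If $\phi(S_i)\cong S_i$ for all $i$, then $\phi(P_\ell)\cong P_\ell$ for every leg
$\ell$.
\end{lemma}

\begin{proof}
Let $X$ be a minimal complex isomorphic to $\Phi(P_\ell)$, so that
$\Tot X\cong\phi(P_\ell)$. By $(*)$, one summand of $X$ is $P_\ell$, unshifted, and
the others are shifts of the $P_{s_i}$. Say that a summand has \emph{level} $m$ if
it becomes $P_e[m]$ in $\Tot X$. A component of the differential given by a path of
length $d\ge1$ raises the level by $d-1\ge0$. Order the summands by level, and
within each level by cohomological degree. Then the last summand is a subcomplex
and the first is a quotient complex.

Suppose that $X\ne P_\ell$. Then one of these two summands differs from $P_\ell$,
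whose level is $0$. So for some $i$ and some $m\ge0$ we obtain a morphism
\[
  S_i[m]\to\phi(P_\ell)\qquad\text{or}\qquad\phi(P_\ell)\to S_i[-m].
\]
It is non-zero in $\per E$, as one sees by applying $-\otimes_EE/E_{>0}$. Applying
$\phi^{-1}$ gives a non-zero morphism of degree $-m\le0$ between $P_{s_i}$ and
$P_\ell$. This is impossible, because a path between distinct vertices has positive
length.
\end{proof}

\subsection{The isomorphism}
The following theorem says that the $B_{s_i}$ and the $\phi_{S_i}$ satisfy the same
relations. So it proves Theorem~1, both for $\ST(\Gamma_\TT)$ as defined above
(condition $2^\circ$) and in the convention of \cite{Q} (condition $3^\circ$).

\begin{theorem}\label{thm:main}
For any word, the following are equivalent:
\begin{numbers}
\item $b=1$ in $\MCG(\surfo)$;
\item $\phi$ is isomorphic to the identity functor on $\Dfd(\Gamma_\TT)$;
\item $\phi(X)\cong X$ for all $X\in\Sph(\Gamma_\TT)$;
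\item $\phi(S_i)\cong S_i$ for all $i$.
\end{numbers}
\end{theorem}

\begin{proof}
The implications $2^\circ\Rightarrow3^\circ\Rightarrow4^\circ$ are trivial.

Assume $4^\circ$. By Lemma~\ref{lem:legs}, $\phi(P_e)\cong P_e$ for every edge $e$
of $\GG$. By \eqref{eq:word} and Lemma~\ref{lem:detect}, $b$ preserves every
unoriented edge up to homotopy. Now $b$ fixes the outer ends of the legs, and $\GG$
is connected and has no loops. So $b$ fixes every vertex and preserves the
orientation of every edge. Then $1^\circ$ follows from Fact~\ref{f:alex}.

Assume $1^\circ$. By \eqref{eq:word}, $\Phi(P_e)\cong P_e$ for every $e$. Hence
$M=\Phi(E)$ has cohomology only in degree $0$, and $\dim H^0(M)=\dim E$. Projective
bimodules are injective, because $E$ is symmetric. So by $(*)$, the exact parts of
$M$ on both sides of degree $0$ split off, and
\[
  H^0(M)\oplus(\text{projective})\cong M^0=E\oplus(\text{projective})
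\]
as graded bimodules. The algebra $E$ is connected and not semisimple, so the
bimodule $E$ is indecomposable and not projective. By Krull-Schmidt, $E$ is a
summand of $H^0(M)$, and comparing dimensions gives $H^0(M)\cong E$. Thus $M$ is
homotopy equivalent to $E$ as a complex of graded bimodules. As $\phi$ is the
tensor product with $\Tot M$, we get $2^\circ$.
\end{proof}

\begin{remark}
By \eqref{eq:word} and Lemma~\ref{lem:detect}, $b(s_i)$ is homotopic to $s_j$ if
and only if $\phi(S_i)$ is a shift of $S_j$. So $b(s_i)\mapsto\iota(b)(S_i)$ is a
bijection from $\BT(\TT)\cdot\{s_1,\dots,s_n\}$ to $\Sph(\Gamma_\TT)/[1]$
(cf. \cite[Theorem~6.6]{Q}).
\end{remark}

%=========================================================
\section{Proof of Proposition~\ref{pp:key}}\label{sec:proof}

Write $B=B_s$, $\Phi=\Phi_s$ and $\omega=\omega_s$. Since $\Phi$ is an equivalence,
there are no morphisms of negative degree between the objects $\Phi F(A)$ with
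$A\in\cA$. By Lemma~\ref{lem:unique}, it suffices to show that $FB$ and $\Phi F$
have isomorphic restrictions to $\cA$.

\subsection{The lifted braid twist}
The twist $B$ reverses $s$. It slides the other two half-edges at each end of $s$
along $s$ to the opposite end, keeping $s$ on their left
(Figure~\ref{fig:twist}).

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=.95]
\draw[red,thick](-1,0)--node[above,black]{$s$}(1,0);
\draw[blue,thick](-1,0)--(-3,-.8)node[left,black]{$e$};
\draw[blue,thick](-1,0)--(-3,.8)node[left,black]{$f$};
\draw[red,fill=white](-1,0)circle(.07)(1,0)circle(.07);
\draw[thick,->,>=stealth](1.7,0)--node[above]{$B$}(2.9,0);
\begin{scope}[xshift=7.2cm]
\draw[red,thick](-1,0)--node[above,black]{$s$}(1,0);
\draw[blue,thick](1,0)..controls(0,-1.3)and(-2,-1.2)..(-3,-.8)
  node[left,black]{$B(e)$};
\draw[blue,thick](1,0)..controls(0,-.6)and(-1,-.7)..(-1.6,-.3)
  ..controls(-2.1,.05)and(-2.4,.55)..(-3,.8)node[left,black]{$B(f)$};
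\draw[red,fill=white](-1,0)circle(.07)(1,0)circle(.07);
\end{scope}
\end{tikzpicture}
\caption{The half-edges at one end of $s$ (rotate by $\pi$ for the other end)}
\label{fig:twist}
\end{figure}

Call a cusp \emph{special} if it lies over an end of $s$. Each edge $e$ of $\GG$
meets the sides of the triangles in one point. We choose $B$ supported near $s$ and
fixing all these points. Then the lift of $B$ carries the corresponding point of an
edge $\eps$ over $e$ to that of an edge $\eps'$ over $e$. Lifting
Figure~\ref{fig:twist} gives the following.
\begin{enumerate}[label=(\alph*)]
\item If $e=s$, the chord $B(\eps)$ is $\eps'$. If $e\ne s$, attach to $\eps'$, at
  each of its special ends, the nearest lift of $s$ that precedes it there. The
  resulting path in $\tG$ has the same endpoints as $B(\eps)$.
\item If $\eps\to\zeta$ is an arrow at a cusp that is not special, then
  $\eps'\to\zeta'$ is an arrow over the same arrow of $Q$.
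\item Let $\sigma\to\eps\to\zeta\to\tau$ be consecutive arrows at a special cusp
  $u$, lying over
  \[
    s\xrightarrow{\;a_1\;}e\xrightarrow{\;a_2\;}f\xrightarrow{\;a_3\;}s.
  \]
  Then $\tau'$ is the lift of $s$ that follows $\sigma'$ at $B(u)$. At the other
  end of $\tau'$ there are consecutive arrows $\tau'\to\eps'\to\zeta'$, lying over
  $a_1$ and $a_2$.
\end{enumerate}
Every arrow of $\tQ$ occurs in (b) or (c).

\subsection{Objects}
For an edge $\eps$ over $e$, define a complex over $\cA$ by
\[
  Y_\eps=\eps'[1]\quad\text{if }e=s,\qquad\qquad
  Y_\eps=(\Sigma_\eps\to\eps')\quad\text{if }e\ne s.
\]
In the second case $\eps'$ is in degree $0$, the term $\Sigma_\eps$ is the direct
sum of the (at most two) lifts of $s$ attached in (a), and the differential is
given by the paths from them to $\eps'$. By (a) and the statement on cones in
Lemma~\ref{lem:chords},
\begin{equation}\label{eq:B}
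  B(\eps)\cong Y_\eps[j_\eps]\qquad\text{for some }j_\eps\in\ZZ.
\end{equation}
When $\Sigma_\eps=\sigma_1\oplus\sigma_2$, we use that statement twice. The map
$\sigma_2\to\Cone(\sigma_1\to\eps')$ is non-zero because
$\Hom(\sigma_2,\sigma_1)=0$.

On the other side, up to grading shifts we have
\[
  \Phi(P_e)=\Big(\bigoplus_{p}p\otimes P_s\longrightarrow P_e\Big),
  \qquad p\otimes x\mapsto px,
\]
where $p$ runs over the basis paths from $s$ to $e$. If $e\ne s$, there is one $p$
for each common endpoint of $e$ and $s$, and this complex is $F(Y_\eps)$. If $e=s$,
then $p\in\{1_s,\omega\}$ and the complex is homotopy equivalent to $P_s[1]$.
Mutually inverse equivalences are the projection $\pi$ onto $\omega\otimes P_s$ and
the map
\[
  \kappa\colon x\mapsto\omega\otimes x-1_s\otimes\omega x.
\]
Restoring the gradings, we obtain isomorphisms
\begin{equation}\label{eq:Phi}
  \Phi F(\eps)\cong F(Y_\eps)\sh{m_\eps}\qquad\text{for some }m_\eps\in\ZZ.
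\end{equation}

\subsection{Arrows}
For each arrow $\alpha$ of $\tQ$, we define a chain map $y_\alpha$ between the
corresponding complexes $Y$. In case (b), it is the arrow $\eps'\to\zeta'$ in
degree $0$ and zero in degree $-1$. In case (c), $\tau'$ is a summand of both
$\Sigma_\eps$ and $\Sigma_\zeta$, and the non-zero components are as follows:
\[
\begin{array}{ll}
  Y_\sigma\to Y_\eps\colon & \text{the path $\sigma'\to\tau'$ of length $3$ at $B(u)$};\\[2pt]
  Y_\eps\to Y_\zeta\colon  & \text{the identity of $\tau'$ and the arrow $\eps'\to\zeta'$};\\[2pt]
  Y_\zeta\to Y_\tau\colon  & \text{the identity of $\tau'$}.
\end{array}
\]
These are chain maps, because paths at different cusps compose to zero. We claim
that, under \eqref{eq:Phi} and up to grading shifts,
\begin{equation}\label{eq:arrow}
  \Phi F(\alpha)=\pm F(y_\alpha).
\end{equation}
For an arrow $a$ of $Q$, the map $\Phi(a)$ is $a$ in degree $0$ and
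$p\otimes x\mapsto ap\otimes x$ in degree $-1$. If $p$ has positive length, then
$ap=0$ unless $a$ and $p$ are at the same point of $\Tri$. This settles case (b).
In case (c), it leaves only the following components in degree $-1$:
\begin{align*}
  \Phi(a_1)\circ\kappa &\colon\ x\mapsto-a_1\otimes\omega x,\\
  \Phi(a_2)            &\colon\ a_1\otimes x\mapsto a_2a_1\otimes x,\\
  \pi\circ\Phi(a_3)    &\colon\ a_2a_1\otimes x\mapsto x.
\end{align*}
Here we used $a_1\omega=0$ and $a_3a_2a_1=\omega$. The summand $\tau'$ corresponds
to $a_1\otimes P_s$ in $F(Y_\eps)$ and to $a_2a_1\otimes P_s$ in $F(Y_\zeta)$, and
$F$ sends the path $\sigma'\to\tau'$ to $\omega$. So \eqref{eq:arrow} holds.

\subsection{Shifts and scalars}
Now let $\alpha\colon\eps\to\zeta$ be any arrow of $\tQ$. As $\Phi$ is an
equivalence, both sides of \eqref{eq:arrow} are non-zero. Comparing their degrees
gives $m_\eps=m_\zeta$. Moreover, $y_\alpha$ is non-zero in $\Kb(\cA)$, while
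$\Hom^\bullet(B(\eps),B(\zeta))$ is spanned by the morphism $B(\alpha)$ of degree
zero. Hence $j_\eps=j_\zeta$, and \eqref{eq:B} identifies $B(\alpha)$ with a
non-zero multiple of $y_\alpha[j_\eps]$. As $\tQ$ is connected, $j_\eps$ and
$m_\eps$ do not depend on $\eps$.

Let $\rho$ be the edge of $\tG$ at $o$. Since $B$ fixes $o$, we have $\rho'=\rho$,
and so $m_\rho=0$. Further, $Y_\rho$ is the cone of a map to $\rho$ from a complex
over $\cC$ that does not involve $o$. So $o$ occurs exactly once, and in the same
degree, in each of $\rho$, $B(\rho)$ and $Y_\rho$. This gives $j_\rho=0$.

Thus \eqref{eq:B} and \eqref{eq:Phi} give isomorphisms
$\theta_\eps\colon FB(\eps)\to\Phi F(\eps)$, which commute with each arrow of $\tQ$
up to a non-zero scalar. As $\tQ$ is a tree, we can rescale the $\theta_\eps$,
working outwards from $\rho$, so that all these scalars become $1$. Then $\theta$
is a natural isomorphism $FB|_\cA\cong\Phi F|_\cA$, which finishes the proof.\qed

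%=========================================================
\begin{thebibliography}{99}

\bibitem{Ar} T.~Araya,
Exceptional sequences over path algebras of type $A_n$ and non-crossing spanning
trees, \emph{Algebr. Represent. Theory} 16 (2013). arXiv:0904.2831.

\bibitem{BT} C.~Brav and H.~Thomas,
Braid groups and Kleinian singularities,
\emph{Math. Ann.} 351 (2011). arXiv:0910.2521.

\bibitem{BS} T.~Bridgeland and I.~Smith,
Quadratic differentials as stability conditions,
\emph{Publ. Math. IH\'ES} 121 (2015).

\bibitem{BQZ} A.~B.~Buan, Y.~Qiu and Y.~Zhou,
Decorated marked surfaces III: The derived category of a decorated marked surface,
arXiv:1804.00094.

\bibitem{Ch} M.~Christ,
Geometric models for the derived categories of Ginzburg algebras of $n$-angulated
surfaces via local-to-global principles, arXiv:2107.10091.

\bibitem{DK} T.~Dyckerhoff and M.~Kapranov,
Triangulated surfaces in triangulated categories,
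\emph{J. Eur. Math. Soc.} 20 (2018).

\bibitem{FM} B.~Farb and D.~Margalit,
\emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{HKK} F.~Haiden, L.~Katzarkov and M.~Kontsevich,
Flat surfaces and stability structures, \emph{Publ. Math. IH\'ES} 126 (2017).

\bibitem{IQZ} A.~Ikeda, Y.~Qiu and Y.~Zhou,
Graded decorated marked surfaces: Calabi-Yau-$\mathbb X$ categories of graded
gentle algebras, arXiv:2006.00009.

\bibitem{Ke} B.~Keller,
Deriving DG categories, \emph{Ann. Sci. \'Ecole Norm. Sup.} 27 (1994).

\bibitem{KV} B.~Keller and D.~Vossieck,
Sous les cat\'egories d\'eriv\'ees, \emph{C. R. Acad. Sci. Paris} 305 (1987).

\bibitem{KY} B.~Keller and D.~Yang,
Derived equivalences from mutations of quivers with potential,
\emph{Adv. Math.} 226 (2011).

\bibitem{KS} M.~Khovanov and P.~Seidel,
Quivers, Floer cohomology, and braid group actions,
\emph{J. Amer. Math. Soc.} 15 (2002).

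\bibitem{OZ} S.~Opper and A.~Zvonareva,
Derived equivalence classification of Brauer graph algebras,
\emph{Adv. Math.} 402 (2022). arXiv:2103.12049.

\bibitem{Or} D.~Orlov,
Equivalences of derived categories and K3 surfaces,
\emph{J. Math. Sci.} 84 (1997).

\bibitem{Q} Y.~Qiu,
Decorated marked surfaces: spherical twists versus braid twists,
\emph{Math. Ann.} 365 (2016). arXiv:1407.0806.

\bibitem{QZ} Y.~Qiu and Y.~Zhou,
Decorated marked surfaces II: Intersection numbers and dimensions of Homs,
\emph{Trans. Amer. Math. Soc.} 372 (2019). arXiv:1411.4003.

\bibitem{Ri} J.~Rickard,
Morita theory for derived categories, \emph{J. London Math. Soc.} 39 (1989).

\bibitem{RZ} R.~Rouquier and A.~Zimmermann,
Picard groups for derived module categories,
\emph{Proc. London Math. Soc.} 87 (2003).

\bibitem{ST} P.~Seidel and R.~Thomas,
Braid group actions on derived categories of coherent sheaves,
\emph{Duke Math. J.} 108 (2001). arXiv:math/0001043.

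\bibitem{SW} H.~Short and B.~Wiest,
Orderings of mapping class groups after Thurston,
\emph{Enseign. Math.} 46 (2000).

\end{thebibliography}

\end{document}
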